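# Infinitesimal Torelli for all elliptic surfaces of positive Euler number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for the dimension of the kernel of the infinitesimal period map of any relatively minimal elliptic surface with positive Euler number and positive geometric genus. Arbitrary singular and multiple fibres are allowed. We then list all such surfaces for which infinitesimal Torelli fails.

## 1. Introduction

### Notation

Let $\pi:X\to C$ be a relatively minimal elliptic fibration on a compact complex surface. It need not be algebraic, and it may have multiple fibres $m_iF_i$. Let $g$ be the genus of $C$ and $K$ its canonical bundle. We write line bundles on $C$ additively. Put
$$L=(R^1\pi_*\mathcal O_X)^{-1},\qquad d=\deg L=\chi_{\rm top}(X)/12 .$$
We say that $X$ satisfies *infinitesimal Torelli* if the map
$$\delta:H^1(T_X)\to \operatorname{Hom}\big(H^0(K_X),H^1(\Omega^1_X)\big)$$
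is injective.

**Throughout, $d\ge1$ and $p_g=g+d-1>0$.** If $d\geq 1$ and $p_g=0$, then $\delta=0$ while $h^1(T_X)\ge 10d$, so Torelli fails trivially. Surfaces with $d=0$ are not treated.

Let $y^2=x^3+ax+b$, with $a\in H^0(4L)$ and $b\in H^0(6L)$, be the minimal Weierstrass equation of the Jacobian fibration. Let $\Delta$ be its reduced discriminant divisor, and put
$$M=\Delta-L,\qquad \gamma=2a\,db-3b\,da\in H^0(K+10L).$$
For $p\in C$, let $r_p$ be the number of irreducible components of $\pi^{-1}(p)$, and let $v_p=\operatorname{ord}_p\gamma\in\mathbb N\cup\{\infty\}$. Finally, let
$$\mu:H^0(K+L)\otimes H^0(K+M)\to H^0(2K+L+M)$$
be the multiplication map.

### Previous results

Suppose first that there are no multiple fibres. Then $|K_X|$ has base points exactly when $L\cong\mathcal O(p)$ for a point $p$.

* If $|K_X|$ is base point free and $j$ is nonconstant, Torelli holds (Saito [Sa], Kloosterman [Kl2]).
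* If $|K_X|$ is base point free and $j$ is constant, Torelli is equivalent to the surjectivity of $\mu$ [Kl2]. Kloosterman proves surjectivity for $d\ge6$ and decides some further cases; see also [Sa] and [SB1, §2]. Several classes with $d\le5$ remained open. Surfaces with a section over $\mathbb P^1$ were settled in [Kl1].
* If $L\cong\mathcal O(p)$, Ikeda [Ik] found examples where Torelli fails, and Kloosterman conjectured that it always fails [Kl2, Conj. 6.1]. Engel, Greer and Ward [EGW] disproved this for $g=1$. For $g=1$, Greer and Zhang [GZ] related the question to the Kodaira–Spencer class of the fibre over $p$.
* The strongest result for $L\cong\mathcal O(p)$ is due to Shepherd-Barron [SB2, Thm 6.1]. He considers general surfaces given by a classifying morphism from $C$ to the stack of stable elliptic curves, a setting without additive or multiple fibres. He shows that Torelli holds if this morphism is unramified at $p$, and that otherwise the kernel has dimension one.

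Multiple fibres are known to obstruct Torelli; see [SB1, §11] and [PP].

### Results

Call $X$ *special* if $L\cong\mathcal O(p)$. In that case $g\ge1$ and $p$ is unique. Put $A=K$ if $X$ is special, and $A=K+L$ otherwise. Define two integers.

* If $X$ is special and the fibre over $p$ is not of type ${}_mI_n$ with $m\ge2$ and $n\ge1$, let $\lambda=\min(r_p,v_p)$. Otherwise let $\lambda=0$.
* If $j$ is constant, let $c$ be the dimension of the cokernel of $H^0(A)\otimes H^0(K+M)\to H^0(A+K+M)$. Otherwise let $c=0$.

**Theorem A.** *Let $\nu$ be the total number of irreducible components of the multiple fibres. Then*
$$\dim\ker\delta=\nu+\lambda+c .$$

**Theorem B.** *Suppose $X$ is not a K3 surface. Infinitesimal Torelli fails if and only if one of the following holds.*

1. *$\pi$ has a multiple fibre.*
2. *$j$ is nonconstant, $L\cong\mathcal O(p)$, and $\gamma(p)=0$.*
3. *$j$ is constant and one of the following holds.*
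   * **(a)** *$L$ or $M$ is effective of degree one.*
   * **(b)** *There is an effective divisor $D$ of degree $2$ with $h^0(D-L)>0$ and $h^0(D-M)>0$.*
   * **(c)** *$C$ is hyperelliptic of genus $\ge2$, with hyperelliptic pencil $H$, and $h^0((2-d)H+L-M)>0$.*
   * **(d)** *$C$ is non-hyperelliptic of genus $\ge 3$, $d=1$, $L\cong M$, and $h^0(L+T)>0$ for some $g^1_3$ $T$.*
   * **(e)** *$L\cong G-D$ and $M\cong K-G-D$ with $D$ effective of degree $g-2$, where either $C$ is non-hyperelliptic of genus $4$ and $G$ is a $g^1_3$, or $C$ is a smooth plane quintic and $G=\mathcal O_C(1)$.*

The third theorem shows that Kloosterman's conjecture is false in every positive genus, but that in large genus it has only one family of exceptions.

**Theorem C.** *Special surfaces satisfying infinitesimal Torelli exist for every $g\ge1$. For $g\ge8$ they are exactly the surfaces without multiple fibres whose Jacobian is*
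$$y^2=x^3+hx+q(h),$$
*where $h$ is a function on $C$ with polar divisor $3p$ and $q$ is a polynomial of degree $2$. The bound $8$ is sharp.*

The new parts are the following.

* Theorem A holds with no hypothesis on the fibres or on $j$. It includes reducible and additive fibres in the base locus, where the kernel can have dimension greater than one, and it gives the exact contribution of every multiple fibre.
* Theorem B decides every case with $d\ge1$ left open in [Kl2]. It also corrects one case stated there (Example 5.3).
* Theorem C classifies the counterexamples to the conjecture for $g\ge 8$.

We use standard facts on elliptic fibrations from [BHPV, Ch. III and V] and [FM, Ch. I], and on curves from [ACGH].

We also need three properties of $\gamma$, with fibre types referring to the Jacobian.

* $\gamma\equiv0$ if and only if $j$ is constant.
* At a fibre $I_n$ with $n\ge1$, we have $v_p=n-1$.
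* At a smooth fibre, $v_p=\operatorname{ord}_p d\tau$, where $\tau$ is the local period.

The first two hold because $dj$ is a nonzero constant times $a^2b\gamma/(4a^3+27b^2)^2$. The third follows from Ramanujan's identity $2E_4E_6'-3E_6E_4'=2\pi i(E_6^2-E_4^3)$, whose right side has no zeros.

## 2. Reduction to the fixed part of $|K_X|$

Put $\varepsilon=1$ if $X$ is special and $\varepsilon=0$ otherwise. By Riemann–Roch, $A$ is base point free and $H^0(A)=H^0(K+L)$. The canonical bundle formula gives $\pi_*K_X=K+L$ and
$$K_X=\pi^*A+\Phi,\qquad \Phi=\sum(m_i-1)F_i+\varepsilon\,\pi^*p .$$
Thus $V:=H^0(A)$ is identified with $H^0(K_X)$. Let $W=\pi_*\Omega^1_X$.

**Lemma 2.1** (cf. [Sa]). *If $j$ is nonconstant, then $W=K$. If $j$ is constant, then $\deg M\ge1$ and $W\cong K\oplus(-M)$, where $K\subset W$ is given by pullback.*

*Proof.* A form on $C$ with a pole pulls back to a form with a pole. Hence $K$ is saturated in the locally free sheaf $W$. If $j$ is nonconstant, the conormal sequence of a general fibre does not split. Then $W$ has rank one, so $W=K$. This argument is local on $C$.

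Let $j$ be constant. Over a small disc with coordinate $t$, the surface $X$ is bimeromorphic to $(U'\times E)/(\mathbb Z/n)$, where $U'$ is a disc with coordinate $u$ and $t=u^n$. A generator multiplies $u$ by a primitive root of unity $\zeta$, and multiplies the form $dz$ on $E$ by $\zeta^{-k}$, with $0\le k<n$. Here $k>0$ exactly when the centre of the disc lies in $\Delta$.

Holomorphic forms on $X$ correspond to invariant holomorphic forms on $U'\times E$. So $W$ has the local basis $dt,\ u^kdz$. The sheaf $\pi_*K_X$ is generated by $u^{k-1}du\wedge dz$ if $k>0$, and by $dt\wedge dz$ if $k=0$. Comparing with $dt\wedge u^kdz$ gives $\det W=K+L-\Delta$, so $W/K=-M$.

Each fibre over $\Delta$ has Euler number at most $10$. Hence $12d\le10\deg\Delta$, and $\deg M\geq 1$. The extension splits because $H^1(K+M)=0$. ∎

**Proposition 2.2.** $\dim\ker\delta=h^0(\Omega^1_X|_\Phi)-\varepsilon+c$.

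*Proof.* Let $\mathcal G=T_X(\Phi)\cong\Omega^1_X\otimes\pi^*A^{-1}$. Then $\delta$ factors as
$$H^1(T_X)\xrightarrow{\ \sigma\ }H^1(\mathcal G)\xrightarrow{\ \delta'\ }\operatorname{Hom}(V,H^1(\Omega^1_X)).$$
The Leray sequence for $\mathcal G$ is
$$0\to H^1(W\otimes A^{-1})\to H^1(\mathcal G)\to H^0(R^1\pi_*\Omega^1_X\otimes A^{-1})\to0 .$$
Since $A$ is base point free, no nonzero element of the right-hand term is killed by all of $V$. Also $H^1(W)$ injects into $H^1(\Omega^1_X)$. Therefore
$$\ker\delta'=\ker\big(H^1(W\otimes A^{-1})\to\operatorname{Hom}(V,H^1(W))\big).$$
By Serre duality this is dual to the cokernel of
$$V\otimes H^0(K\otimes W^\vee)\to H^0(A\otimes K\otimes W^\vee).$$
The summand $K$ of $W$ contributes an isomorphism. So Lemma 2.1 gives $\dim\ker\delta'=c$.

The inclusion $\pi_*T_X\subset\pi_*\mathcal G$ has a cokernel of finite length, so it is surjective on $H^1$. Hence $\ker\delta'\subset\operatorname{im}\sigma$, and $\dim\ker\delta=\dim\ker\sigma+c$.

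Finally, $\ker\sigma$ is the cokernel of $H^0(\mathcal G)\to H^0(\mathcal G|_\Phi)$, and $\mathcal G|_\Phi\cong\Omega^1_X|_\Phi$. By Lemma 2.1, $H^0(\mathcal G)=H^0(K-A)$. This is zero if $X$ is not special. If $X$ is special, it is spanned by the differential $\pi^*K\to\Omega^1_X$. Along a component of multiplicity $n$ in $\pi^*p$, this differential vanishes to order exactly $n-1$. So its restriction to $\Phi$ is nonzero, and $\dim\ker\sigma=h^0(\Omega^1_X|_\Phi)-\varepsilon$. ∎

## 3. Non-multiple fibres

The next proposition is local on the base and treats all Kodaira types at once. Let $t$ be a coordinate at a point $p$, let $R=\mathbb C\{t\}$, and put $t^\infty=0$.

**Proposition 3.1.** *Let $F=\pi^*p$ be a non-multiple fibre, and write $r=r_p$, $v=v_p$. Then $v\ge r-1$ and*
$$(R^1\pi_*\Omega^1_X)_p\cong R\oplus(R/t)^{r-1}\oplus R/t^{\,v-r+1}.$$
*The middle summand is spanned by the classes of $r-1$ components of $F$. Moreover*
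$$h^0(\Omega^1_X|_F)=1+\min(r,v).$$

*Proof.* Work over a small disc $U$. There $K_X$ is trivial, so $\Omega^1_X\cong T_X$. There is a local section, so $X$ is the minimal resolution $\rho:X\to Y$ of the Weierstrass model $\psi:Y\to U$, given by $y^2=f:=x^3+ax+b$. The surface $Y$ is smooth if $r=1$. Otherwise it has one rational double point, with exceptional curves $\Gamma_1,\dots,\Gamma_{r-1}$ and Tjurina number $r-1$.

*Step 1: the exceptional curves.* For the minimal resolution of a rational double point, $\rho_*T_X=T_Y$, and the length of $R^1\rho_*T_X$ is the number of exceptional curves [BW, §1]. The Leray sequence is therefore
$$0\to R^1\psi_*T_Y\to R^1\pi_*\Omega^1_X\to\psi_*R^1\rho_*\Omega^1_X\to0,$$
and its last term has length $r-1$.

Let $z_\alpha$ be local equations of $\Gamma_i$. The class $[\Gamma_i]\in H^1(\Omega^1_X)$ is represented by the cocycle $d\log z_\alpha-d\log z_\beta$. Each form $t\,d\log z_\alpha$ is holomorphic, so $t[\Gamma_i]=0$.

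Restricting the classes $[\Gamma_i]$ to the curves $\Gamma_k$ gives the nondegenerate intersection matrix. So their images form a basis of the last term. The sequence therefore splits over $R$:
$$(R^1\pi_*\Omega^1_X)_p\cong(R/t)^{r-1}\oplus(R^1\psi_*T_Y)_p .$$

*Step 2: the double cover.* The function $x$ defines a double cover $\phi:Y\to S=\mathbb P^1\times U$. Its branch curve $B$ is the disjoint union of $B_0=\{f=0\}$ and $B_\infty=\{x=\infty\}$. The eigensheaf decomposition is
$$\phi_*T_Y=T_S(-\log B)\oplus T_S(-2).$$
Indeed, near a smooth point of $B$ the cover is $(y,w)\mapsto(z,w)$ with $z=y^2$. The invariant fields are generated by $z\partial_z,\partial_w$, and the anti-invariant fields by $y\partial_z,y\partial_w$. The identification extends over the remaining points because both sides are reflexive.

Let $\mathrm{pr}:S\to U$ be the projection. Since $T_S(-2)=\mathcal O\oplus\mathcal O(-2)$, its $R^1\mathrm{pr}_*$ is free of rank one. For the other summand, use the sequence
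$$0\to T_S(-\log B)\to T_S(-\log B_\infty)\xrightarrow{\theta\mapsto\theta(f)}(f_x,f_t)\mathcal O_{B_0}\to0 .$$
The middle sheaf is $\mathcal O(1)\oplus\mathcal O$. Its $R^1\mathrm{pr}_*$ vanishes, and its direct image has the basis $\partial_x,\ x\partial_x,\ \partial_t$. Put
$$\Lambda=R[x]/(f),\qquad I=(f_x,f_t)\subset\Lambda,\qquad I_0=Rf_x+Rxf_x+Rf_t .$$
We obtain $(R^1\psi_*T_Y)_p\cong R\oplus I/I_0$.

*Step 3: the module $I/I_0$.* The quotient $\Lambda/I$ is the Tjurina algebra, of length $r-1$. In the basis $1,x,x^2$ of $\Lambda$,
$$f_x=(a,0,3),\qquad xf_x=(-3b,-2a,0),\qquad f_t=(b',a',0).$$
The determinant of these vectors is $3(2ab'-3ba')$, so $\Lambda/I_0$ has length $v$. Thus $I/I_0$ has length $v-r+1$, possibly infinite.

We show that it is cyclic. The $R$-module $I$ is free of rank $3$, and $f_x$ is nonzero in $I/tI$. Suppose $I_0$ mapped onto the line $\mathbb Cf_x\subset I/tI$. That line would be stable under $x$ and would contain both generators of the ideal $I$. It would then be all of the three-dimensional space $I/tI$, which is absurd. So $\dim I/(I_0+tI)\le1$, and Nakayama's lemma gives $I/I_0\cong R/t^{v-r+1}$.

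*Step 4: restriction to $F$.* We have $\chi(\Omega^1_X|_F)=0$ and $H^1(\Omega^1_X|_F)=(R^1\pi_*\Omega^1_X)_p\otimes R/t$. So $h^0(\Omega^1_X|_F)$ equals $r$ if $v=r-1$, and $r+1$ if $v\ge r$. ∎

## 4. Multiple fibres and the proof of Theorem A

**Proposition 4.1.** *Let $\pi^*p=mF$ be of type ${}_mI_n$ with $m\ge2$. Then $h^0(\Omega^1_X|_{(m-1)F})=r_p$, and*
$$h^0(\Omega^1_X|_{(2m-1)F})=\begin{cases}r_p+1,&n\ge1,\\ 2+\min(1,v_p),&n=0.\end{cases}$$

*Proof.* Work over a small disc. The normalized base change $t=u^m$ is an elliptic fibration $\pi':X'\to U'$ with reduced central fibre of type $I_{mn}$. The group $\mathbb Z/m$ acts freely on $X'$ with quotient $X$.

Let $k=\ell m-1$ with $\ell\in\{1,2\}$, and let $R'=\mathbb C\{u\}$. Then $H^0(\Omega^1_X|_{kF})$ is the invariant part of $H^0(\Omega^1_{X'}/u^k)$. Note that the invariant part of $(R'/u^k)\,du$ has dimension $\ell-1$.

*Case $n\ge1$.* Here $j$ is nonconstant, so $\pi'_*\Omega^1_{X'}=R'du$. Let $\mathcal T$ be the torsion of $R^1\pi'_*\Omega^1_{X'}$ at $u=0$. Apply Proposition 3.1 with $r=mn$ and $v=mn-1$. It shows that $\mathcal T$ is killed by $u$ and is spanned by the classes of the $mn$ components. The only relation is that their sum is zero.

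The group permutes the components freely, because an automorphism of $\mathbb P^1$ has a fixed point. So each nontrivial character occurs $n$ times in $\mathcal T$. The inclusion $u^k\Omega^1_{X'}\subset\Omega^1_{X'}$ gives an equivariant exact sequence
$$0\to(R'/u^k)\,du\to H^0(\Omega^1_{X'}/u^k)\to\mathbb Cu^k\otimes\mathcal T\to0 .$$
Since $m\nmid k$, the invariant part of the middle term has dimension $\ell-1+n$. As $r_p=n$, this is the claim.

*Case $n=0$.* Now $\pi'$ is smooth, and the group acts on the central fibre by translations. So $\pi'_*\Omega^1_{X'/U'}$ has an invariant generator $\eta$. The relative cotangent sequence gives
$$0\to(R'/u^k)\,du\to H^0(\Omega^1_{X'}/u^k)\to(R'/u^k)\,\eta\xrightarrow{\ \kappa\ }R'/u^k .$$
The Kodaira–Spencer map $\kappa$ is multiplication by a unit times $\frac{d}{du}\tau(u^m)$. This function has order $m-1+mv_p$.

For $\ell=1$, the invariant part of $(R'/u^k)\eta$ is spanned by $\eta$, and $\kappa(\eta)=0$. The total dimension is $1$.

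For $\ell=2$, it is spanned by $\eta$ and $u^m\eta$. We always have $\kappa(u^m\eta)=0$, while $\kappa(\eta)=0$ exactly when $v_p\ge1$. The total dimension is $2+\min(1,v_p)$. ∎

**Proof of Theorem A.** Apply Proposition 2.2 and sum over the connected components of $\Phi$. Each multiple fibre, other than the fibre over $p$ in the special case, contributes its number of components.

In the special case, the part of $\Phi$ over $p$ is $(2m-1)F$, where $\pi^*p=mF$ with $m\ge1$. By Propositions 3.1 and 4.1, its contribution minus $\varepsilon$ is

* $\min(r_p,v_p)$ if $m=1$;
* $1+\min(1,v_p)$ for type ${}_mI_0$ with $m\geq2$;
* $r_p$ for type ${}_mI_n$ with $m\ge 2$ and $n\ge1$.

In all cases $h^0(\Omega^1_X|_\Phi)-\varepsilon=\nu+\lambda$. ∎

## 5. The multiplication map and the proof of Theorem B

**Theorem 5.1.** *Let $C$ be a curve of genus $g\ge1$, and let $L,M$ be any line bundles of degrees $d,e\ge1$. Then $\mu$ fails to be surjective if and only if one of the conditions (a)–(e) holds.*

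Sufficient conditions for surjectivity are due to Green [Gr] and Butler [Bu]. Effective $L$ and $M$ are treated in [VZ, §3]. The case $L\cong M$ is the normal generation problem studied in [LM] and [GL]. We use the rank two bundle method of Green and Lazarsfeld [GL], which rests on the following form of Serre duality.

> $(\ast)$ For line bundles $P$ and $Q$, the functionals on $H^0(P+Q)$ that vanish on the image of $H^0(P)\otimes H^0(Q)$ correspond to the extensions $0\to K-P\to\mathcal E\to Q\to0$ that are exact on global sections.

We also need the classical description of line bundles of Clifford index one.

**Lemma 5.2.** *Let $C$ be non-hyperelliptic. Suppose $h^0(P)\geq 2$, $h^1(P)\ge2$ and $\deg P=2h^0(P)-1$. Then $P$ is base point free, and it defines a birational map if $h^0(P)\ge3$. Either $P$ or $K-P$ is a $g^1_3$, or $C$ is a smooth plane quintic and $P=\mathcal O_C(1)$.*

*Proof.* A base point would give a nontrivial case of equality in Clifford's theorem. Write $\deg P=2n+1$. If $n\ge2$, the degree of the map to $\mathbb P^n$ is odd and at most $(2n+1)/n<3$, so it is one.

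Replacing $P$ by $K-P$ if necessary, assume $g\ge2n+2$. Castelnuovo's bound gives $g\le6$ for $n=2$, and $g\le n+3$ for $n\ge3$. So $n=1$ or $(n,g)=(2,6)$. ∎

**Proof of Theorem 5.1.**

*Step 1: each of (a), (b), (d), (e) implies that $\mu$ is not surjective.*

In case (a), one factor has a base point, whereas $2K+L+M$ has degree at least $2g$ and has none.

In case (b), we may assume that (a) fails, so $d,e\ge2$ if $g=1$. Both factors restrict to $D$ with rank at most one, and so does the image of $\mu$. But $H^0(2K+L+M)$ restricts with rank two, because $\deg(2K+L+M-D)>2g-2$.

In case (d), take $D\in|L+T|$, of degree $4$. Then $h^0(K+L-D)=h^0(K-T)=g-2$, so $H^0(K+L)$ restricts to $D$ with rank two. Since $\mu$ is symmetric, its image restricts with rank at most three. But $H^0(2K+2L)$ restricts with rank four, because $4g-6>2g-2$.

In case (e), first let $D$ be general. Then $K-D=G+M$ is a base point free pencil, which gives a nonsplit sequence
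$$0\to -M\to G^{\oplus2}\to K+L\to0 .$$
It is exact on global sections, because $2h^0(G)=g=h^0(K+L)$. By $(\ast)$, $\mu$ is not surjective. The source and target of $\mu$ have constant dimension as $D$ varies, so by semicontinuity the conclusion holds for every $D$.

**From now on assume that (a) fails.** Then $K+L$ and $K+M$ are base point free and nonspecial.

*Step 2: elliptic and hyperelliptic curves.*

Let $\phi:C\to\mathbb P^1$ have degree two, with involution $\iota$, and put $H=\phi^*\mathcal O(1)$. Then $K=(g-1)H$. Let
$$J=(2-d)H+L-M=2H-\iota^*L-M .$$
We claim that $\mu$ is surjective if and only if $h^0(J)=0$. Applying $\iota^*$ shows that this condition is symmetric in $L$ and $M$.

Write $\phi_*(K+L)=\mathcal O(\alpha)\oplus\mathcal O(\beta)$, with $\alpha\ge\beta\ge-1$ and $\alpha+\beta=g+d-3$. If $\beta=-1$, base point freeness forces $K+L=\alpha H$. Comparing degrees then gives $d=2$ and $L=H$. So $\phi_*(K+L)$ is globally generated unless $L=H$, and likewise for $M$.

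If $L=M=H$, then $J=0$, and $\mu$ is not surjective by (b).

Suppose $L=H\ne M$. Then $K+L=\phi^*\mathcal O(g)$, and $\mu$ is surjective because $\phi_*(K+M)$ is globally generated on $\mathbb P^1$. Also $J=H-M$ is not effective, since $M\neq H$ and (a) fails.

Suppose neither $L$ nor $M$ is $H$. Put $\mathcal F=\phi_*(K+L)\otimes\phi_*(K+M)$. Both factors are globally generated on $\mathbb P^1$. So the source of $\mu$ surjects onto $H^0(\mathcal F)$, and $H^1(\mathcal F)=0$. Tensor the evaluation sequence
$$0\to(g+d-3)H-K-L\to\phi^*\phi_*(K+L)\to K+L\to0$$
with $K+M$ and take cohomology. This gives
$$\operatorname{coker}\mu\cong H^1\big((g+d-3)H+M-L\big)\cong H^0(J)^\vee .$$

The claim is proved, and with it the theorem for hyperelliptic curves. If $g=1$, then $d,e\ge2$, and $h^0(J)>0$ forces $d=e=2$ and $L\cong M$. This is a case of (b).

*Step 3: non-hyperelliptic curves of genus $g\ge3$.*

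Suppose $\mu$ is not surjective. The list of conditions is symmetric in $L$ and $M$, so we may assume $d\ge e$. By $(\ast)$ there is a nonsplit extension
$$0\to-M\to\mathcal E\to K+L\to0,\qquad h^0(\mathcal E)=g+d-1 .$$
If $g=3$, $d=1$ and $L\cong M$, then (d) holds, because every line bundle of degree four is effective. Exclude this case.

The Grassmannian of planes in $H^0(\mathcal E)$ has dimension $2(g+d-3)$. This is at least $h^0(\det\mathcal E)$, which equals $g$ if $L\cong M$ and $g-1+d-e$ otherwise. Hence the kernel of $\bigwedge^2H^0(\mathcal E)\to H^0(\det\mathcal E)$ contains a nonzero decomposable vector. So $\mathcal E$ has a line subbundle $N$ with $h^0(N)\ge2$. Choose such an $N$ of maximal degree.

The map $N\to K+L$ is nonzero and is not an isomorphism. So $N=K+L-D$ with $D$ effective of degree $k\ge1$. Put
$$P=K-N=D-L,\qquad Q=\mathcal E/N=D-M .$$
By Riemann–Roch, $h^0(N)=h^0(P)+g+d-1-k$. Therefore
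$$h^0(P)+h^0(Q)\ge k, \tag{1}$$
with equality if and only if the sequence
$$0\to K-P\to\mathcal E\to Q\to0 \tag{2}$$
is exact on global sections.

Both $P$ and $Q$ have degree at most $k-1$. On a non-hyperelliptic curve, a line bundle with $h^0\ge2$ has degree at least $h^0+1$. Combined with (1), this gives the following.

* If $k=1$, then $P$ or $Q$ is trivial. This is (a), which is excluded.
* If $k=2$, then $h^0(P)=h^0(Q)=1$. This is (b).
* If $k\ge3$, then $h^0(P),h^0(Q)\le k-2$, so both are at least $2$.

Assume $k\ge3$. We have $h^1(P)=h^0(N)\ge2$ and $\deg P\le2g-5$, so $h^0(P)\le g-2$ by Clifford's theorem. If $h^1(Q)\le1$, then Riemann–Roch and (1) would give $h^0(P)\ge g-2+e$. Hence $h^1(Q)\ge2$.

The strict form of Clifford's theorem now applies to both bundles:
$$2k\le2h^0(P)+2h^0(Q)\le(k-d+1)+(k-e+1).$$
So $d=e=1$, equality holds in (1), and both $P$ and $Q$ satisfy the hypotheses of Lemma 5.2. They have the same degree.

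A $g^1_3$ is unique if $g\ge5$, and unique up to $T\mapsto K-T$ if $g=4$. A smooth plane quintic has no $g^1_3$ and a unique $g^2_5$. If $P=Q$ is a $g^1_3$, then (d) holds. The remaining possibilities are:

1. $g\ge5$ and $P=Q=K-T$, with $T$ a $g^1_3$;
2. $g=4$, and $P$ and $Q=K-P$ are distinct $g^1_3$'s;
3. $C$ is a smooth plane quintic and $P=Q=\mathcal O_C(1)$.

In each case the map $H^0(P)\otimes H^0(Q)\to H^0(P+Q)$ is surjective. In case 2 this follows from the base point free pencil trick. In case 3 it follows from the projective normality of plane curves.

In case 1, let $\phi:C\to\mathbb P^1$ be the trigonal map, and write $\phi_*P=\mathcal O(-3)\oplus\mathcal O(\alpha)\oplus\mathcal O(\beta)$. Since $P$ is birational by Lemma 5.2, we have $\alpha,\beta\ge0$, and so $\alpha+\beta=g-4$. Let $s_1,s_2$ be rational generators of the last two summands. The function $s_1/s_2$ has degree three over $\mathbb C(\mathbb P^1)$, so $s_1^2,s_1s_2,s_2^2$ are linearly independent over that field. The image therefore has dimension
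$$(2\alpha+1)+(\alpha+\beta+1)+(2\beta+1)=3g-9=h^0(2K-2T).$$

By $(\ast)$, the sequence (2) splits in all three cases. In case 1 this makes $Q$ a subbundle of degree $2g-5>3=\deg N$, contrary to the choice of $N$.

In cases 2 and 3 we get $\mathcal E\cong Q^{\oplus2}$. The subbundle $-M\subset\mathcal E$ gives two sections of $Q+M=D$ without common zeros. Since $\deg D=g$, Riemann–Roch gives a divisor $D'\in|K-D|$, of degree $g-2$. Then $L=Q-D'$ and $M=K-Q-D'$, which is (e). ∎

**Proof of Theorem B.** By Theorem A, Torelli fails if there is a multiple fibre. Suppose there is none.

If $j$ is nonconstant, then $\dim\ker\delta=\lambda$. This is positive exactly in case 2 of the theorem.

Let $j$ be constant. If $X$ is special, then (a) holds and $\lambda=r_p>0$. Otherwise $\dim\ker\delta=\dim\operatorname{coker}\mu$, and Theorem 5.1 applies when $g\ge1$. If $g=0$, then $d\ge3$, since $X$ is not a K3 surface. Conditions (b)–(e) cannot hold, and $\mu$ is a multiplication map of binary forms. It fails to be surjective exactly when $\deg M=1$, which is (a). ∎

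**Example 5.3.** Let $C$ have genus two, let $L$ be an even theta characteristic, and choose $a\in H^0(4L)=H^0(2K)$ with simple zeros. The surface $y^2=x^3+ax$ has $d=1$, $h^0(L)=0$ and four singular fibres. Here $M=3L=L+H$, so (c) holds, and Step 2 gives $\dim\ker\delta=1$.

This is an exception to Corollary 1.3(3) in the July 2020 arXiv version of [Kl2]. The proof of Lemma 4.2 there overlooks the equality $h^1(H)=g-1$.

## 6. Proof of Theorem C

By Theorem A, a special surface satisfies Torelli if and only if it has no multiple fibres and $\gamma(p)\ne0$. Regard $a$ and $b$ as functions on $C$ that are regular away from $p$. In a coordinate $t$ at $p$, write $a=t^{-4}\alpha$ and $b=t^{-6}\beta$. The condition $\gamma(p)\ne0$ becomes
$$2\alpha(0)\beta'(0)-3\beta(0)\alpha'(0)\ne0. \tag{3}$$

*Existence.* Let $a=h$ and $b=q(h)$ be as in the theorem. Then $\alpha$ has a simple zero and $\beta(0)\ne0$, so (3) holds and the fibre over $p$ is smooth. The Weierstrass equation is minimal, because the section $a$ vanishes to order at most three everywhere. Suitable pairs $(C,h)$ exist for every $g\ge1$: take a cyclic triple cover of $\mathbb P^1$ with $g+2$ branch points, one of them $\infty$.

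*Classification.* Suppose (3) holds. The genus $g$ is the number of gaps of the Weierstrass semigroup at $p$. There are three cases.

* Suppose $\alpha(0)\beta(0)\ne0$. Then (3) says that $\beta^2/\alpha^3$ has nonzero derivative at $0$. So $b^2-\kappa a^3$ has pole order $11$ for a suitable constant $\kappa$. The semigroup contains $\langle4,6,11\rangle$, whose gaps are $1,2,3,5,7,9,13$. Hence $g\le7$.
* Suppose $\beta(0)=0$. Then $a$ and $b$ have pole orders $4$ and $5$, so $g\le6$.
* Suppose $\alpha(0)=0$. Then $a$ and $b$ have pole orders $3$ and $6$. There is a polynomial $q$ of degree two such that $b-q(a)$ is either zero or has pole order $1$, $2$, $4$ or $5$. In the second case $g\le4$.

So $g\ge8$ forces $a$ to have polar divisor $3p$ and $b=q(a)$.

*Sharpness.* For general $\kappa\ne0$, the affine curve
$$(b^2-a^3)^2=a^4b+\kappa$$
is smooth. It has a branch at infinity with $a=t^{-4}$ and $b=t^{-6}(1+t/2+\cdots)$. This branch has ramification index four over the $a$-line, and the equation is monic of degree four in $b$. So the curve is irreducible and has a single point $p$ at infinity.

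Put $w=b^2-a^3$. The coordinate ring has the $\mathbb C[a]$-basis $1,b,w,bw$, with pole orders $0,6,11,17$. These are distinct modulo $4$. So the semigroup at $p$ is exactly $\langle4,6,11\rangle$, and $g=7$.

The sections $a\in H^0(4p)$ and $b\in H^0(6p)$ have no common zero and satisfy (3). They therefore define a special surface satisfying Torelli. Since $3$ is a gap at $p$, this surface is not of the form in the theorem. ∎
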